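\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Reg}{Reg}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\eps}{\epsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mukbm}{\mu_{\mathrm{KBM}}}
\newcommand{\ul}{\underline}

\title[A short proof of the asymptotic CLT]{A short proof of the asymptotic central limit theorem around closed geodesics in non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A50, 37D40, 37D25}

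\begin{document}

\begin{abstract}
Thompson and Wang proved a Lindeberg-type central limit theorem for measures obtained by gluing regular closed geodesics on a closed rank one manifold of non-positive curvature. We give a short proof. Convexity of Jacobi fields shows that each normalized ergodic integral is uniformly close to a sum of independent random variables. The variance asymptotics and both directions of the theorem follow from this one estimate, with no analysis of stable and unstable leaves. We also show that the customary centering of the ergodic integrals calls for care in choosing the glued orbits, and we give a choice that works.
\end{abstract}

\maketitle

\section{Introduction}

Ergodic integrals of a hyperbolic flow fluctuate like sums of independent random variables. For geodesic flows in negative curvature, this is expressed by the Central Limit Theorem (CLT) of Ratner \cite{Ra}, and there is a counterpart for periodic orbits, see Cantrell and Sharp \cite{CaS}. When hyperbolicity is weaker, one can build independence into a measure by choosing periodic orbits at random and gluing them together. Denker, Senti and Zhang \cite{DSZ} did this for maps with specification. They found that the resulting measures obey a CLT governed by Lindeberg's condition, which asks that large values of the individual summands carry a negligible part of the variance.

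Thompson and Wang \cite{TW} obtained such a theorem for the geodesic flow $(g_t)$ of a closed rank one manifold $M$ of non-positive curvature, with measures that converge to the measure of maximal entropy $\mukbm$. Our purpose is to give a simpler proof. Their main theorem \cite[Theorem 4.1]{TW}, the equivalence of the Lindeberg condition and the CLT, is contained in Theorem \ref{main} below. Here we state the consequence which heads their paper.

For an observable $f$ on $T^1M$, let $F(v,t)=\int_0^tf(g_sv)\,ds$. Fix a small $\eta>0$ and sequences $\delta_l\to0$ and $T_l\to\infty$. Let $E_l$ contain one tangent vector to each $\eta$-regular closed geodesic with length in $(T_l-\delta_l,T_l]$, and let $\sigma_l^2$ be the variance of $F(\cdot,T_l)$ for the uniform measure $m_l$ on $E_l$. Draw $k_l$ of these geodesics independently, and take an orbit which follows each of them in turn for $C_l$ laps. The itinerary takes a time $S_l$. The measure $\nu_l$ is the law of a random point on the first $T_l$ units of this orbit. Precise definitions are in \S\ref{counting} and \S\ref{construction}. We write $\sigma_\nu$ for standard deviation with respect to $\nu$, and $N$ for the standard normal distribution function.

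\begin{thma}\label{intro}
Suppose that $T_l$ grows fast enough in terms of $\delta_l$, as in Hypothesis \ref{hyp}. Let $k_l=\lceil T_l/\delta_l\rceil$ and $C_l\geq k_l$, and construct $\nu_l$ as in \S\ref{construction}, with a lead-in. Then $\nu_l\to\mukbm$ in the weak$^*$ topology, and every H\"older continuous $f$ with
\begin{equation}\label{dynvar}
\liminf_{l\to\infty}\sigma_l^2/T_l>0
\end{equation}
satisfies, for all $y\in\RR$,
\begin{equation}\label{introclt}
\lim_{l\to\infty}\nu_l\left\{v:\frac{F(v,S_l)-S_l\int f\,d\nu_l}{\sigma_{\nu_l}(F(\cdot,S_l))}\leq y\right\}=N(y).
\end{equation}
Without a lead-in, the same holds with $\int F(\cdot,S_l)\,d\nu_l$ in place of $S_l\int f\,d\nu_l$.
\end{thma}

The construction in \cite{TW} allows any orbit with the prescribed itinerary. A \emph{lead-in} is one of the allowed choices: we take an orbit which has already been following the first closed geodesic before time $0$. The equivalence in Theorem \ref{main} holds for every choice. The lead-in serves only to exchange the two centerings, which differ because $\nu_l$ is not invariant. This exchange is stated without proof in \cite{TW}, and Remark \ref{need} shows that, for the parameters used there, it can fail if the orbits are chosen arbitrarily.

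The measures, and in particular the device of repeated laps, are due to Thompson and Wang. The comparison with a product measure, including a symmetric truncation argument for the Lindeberg condition, goes back to \cite[\S3]{DSZ}. Like \cite{TW}, we use specification from Burns, Climenhaga, Fisher and Thompson \cite{BCFT} to construct the measures. We use their orbit counts and Knieper's uniqueness theorem \cite{Kn} only to identify the limit. The proof is simplified in three places.

First, \cite{TW} estimates ergodic integrals by using local product structure to split the error into stable, flow and unstable parts, and then applying contraction estimates from \cite{BCFT}. We join the two geodesics directly by a family of geodesics, and observe that the bound on its Jacobi fields halves with every lap. The halving comes from a compactness argument of the kind used by Eberlein \cite{Eb} to characterize Anosov geodesic flows; compare also the proof of the closing lemma in \cite[Appendix]{CoS}. Second, we obtain $\nu_l\to\mukbm$ by applying the entropy argument to the glued orbits themselves. This removes the variation estimate for continuous functions \cite[Lemma 2.6]{TW}. Third, we regard the dynamical array and the independent array as two nearby vectors in one $L^2$ space. The triangle inequality and one pointwise inequality then replace the seven comparison lemmas \cite[Lemmas 4.3--4.9]{TW}.

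In \S\ref{background}, we collect background and prove the geometric estimate. In \S\ref{construction}, we construct the measures. We prove the main theorem in \S\ref{s.main}, deduce Theorem \ref{intro} in \S\ref{verify}, and note two extensions in \S\ref{ext}.

\section{Background}\label{background}

\subsection{Preliminaries and entropy}
Throughout, $M$ is a closed connected rank one manifold of non-positive curvature, and $\gamma_v$ is the geodesic with initial vector $v$. On $T^1M$ we use Knieper's metric
\[
d(v,w)=\max_{0\leq s\leq1}d_M(\gamma_v(s),\gamma_w(s)).
\]
A set is \emph{$(T,\rho)$-separated} if any two distinct elements $v,w$ have $d(g_sv,g_sw)>\rho$ for some $s\in[0,T]$. Let $h$ be the topological entropy of the flow, and let $\mu_{v,T}$ be the uniform probability measure along the orbit segment $(g_sv)_{0\le s\le T}$. Misiurewicz's proof of the variational principle \cite[Theorem 8.6]{Wa} and the uniqueness of the measure of maximal entropy \cite{Kn} give the following standard fact.

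\begin{theorem}\label{equi}
Let $\rho>0$ and $T_l\to\infty$. If $Z_l$ is $(T_l,\rho)$-separated and $\#Z_l\geq e^{hT_l-o(T_l)}$, then $\frac1{\#Z_l}\sum_{v\in Z_l}\mu_{v,T_l}\to\mukbm$.
\end{theorem}

\subsection{Central Limit Theorem}
The \emph{Lindeberg function} of an observable $\phi$ with mean $\bar\phi$ for a probability measure $\nu$ is
\[
L_\nu(\phi,c)=\int(\phi-\bar\phi)^2\,\one_{|\phi-\bar\phi|>c}\,d\nu .
\]
For a random vector $\xi=(\xi_1,\dots,\xi_k)$, we write
\[
\|\xi\|_2^2=\sum_p\EE\,\xi_p^2,\qquad \Lambda(\xi,\rho)=\sum_p\EE\big[\xi_p^2\,\one_{|\xi_p|>\rho}\big].
\]
We need the following case of the Lindeberg--Feller theorem \cite[Theorem 15.43]{Kl}.

\begin{theorem}\label{LF}
Let $\xi^l$ have $k_l\to\infty$ independent, identically distributed components of mean zero, with $\|\xi^l\|_2=1$. Then $\sum_p\xi^l_p$ converges in law to the standard normal distribution if and only if $\Lambda(\xi^l,\rho)\to0$ for every $\rho>0$.
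\end{theorem}

\subsection{Geometry and dynamics of the geodesic flow}
See \cite{Ba} for the basic geometry. In non-positive curvature, the Jacobi equation gives
\begin{equation}\label{convex}
(\|J\|^2)''\geq2\|J'\|^2
\end{equation}
for every Jacobi field $J$. Thus the maximum of $\|J\|$ on a compact interval is attained at an endpoint, and there are no conjugate points. Two distinct points of the universal cover $\widetilde M$ lie on a unique geodesic, which depends smoothly on them.

The regular set $\Reg$ consists of those $v$ for which $\gamma_v$ has no non-zero parallel orthogonal Jacobi field. It is open. Let $\lambda\colon T^1M\to[0,\infty)$ be the function from \cite{BCFT} which records the least principal curvature of the two horospheres at a vector. It is continuous and vanishes outside $\Reg$, so $\Reg(\eta)=\{\lambda\geq\eta\}$ is a compact subset of $\Reg$ for $\eta>0$. As in \cite{TW}, we work at a small scale $\eps=\eps(\eta)>0$. We require that $4\eps$ is less than the injectivity radius of $M$, and that
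\[
\KKK:=\{v:d(v,\Reg(\eta))\leq\eps\}\subset\Reg .
\]

\begin{theorem}[Specification {\cite[Theorem 4.1]{BCFT}}]\label{spec}
There is $\tau=\tau(\eta,\eps)$ with the following property. Suppose that $v_p$ and $g_{R_p}v_p$ lie in $\Reg(\eta)$, where $R_p>0$ and $1\leq p\leq k$, and that $t_{p+1}\geq t_p+R_p+\tau$ for $p<k$. Then some $z\in T^1M$ satisfies $d(g_{t_p+s}z,g_sv_p)<\eps$ for all $p$ and all $s\in[0,R_p]$.
\end{theorem}

\subsection{Counting closed regular geodesics}\label{counting}
Let $\Per_R(T-\delta,T]$ be the set of regular closed orbits with least period in $(T-\delta,T]$. Such an orbit is \emph{$\eta$-regular} if the average of $\lambda$ along it is at least $\eta$; it then meets $\Reg(\eta)$. We recall three facts.
\begin{enumerate}
\item[(a)] For small $\delta$, a set with one vector from each orbit in $\Per_R(T-\delta,T]$ is $(T,4\eps)$-separated \cite[\S6]{Kn}.
\item[(b)] There are $\beta(\delta)>0$ and $T_\delta$ such that $\#\Per_R(T-\delta,T]\geq\beta(\delta)e^{hT}/T$ for $T>T_\delta$ \cite[Proposition 6.4]{BCFT}.
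\item[(c)] For each small $\eta$, there is $h'<h$ such that, for large $T$, a $(T,4\eps)$-separated set of vectors with $\int_0^T\lambda(g_sv)\,ds<2\eta T$ has at most $e^{h'T}$ elements \cite[\S5 and Theorem B]{BCFT}.
\end{enumerate}
We fix $\eta$ for which (c) holds, as is done in \cite[\S2.4]{TW}.

\subsection{Shadowing a closed geodesic}
The next two lemmas contain the geometry of the proof.

\begin{lemma}\label{half}
There is $\ell_0\geq1+3\eps$ such that, for every $\ell\geq\ell_0$, every $v\in\KKK$ and every orthogonal Jacobi field $J$ along $\gamma_v$,
\[
\|J(0)\|\leq\tfrac12\max\{\|J(-\ell)\|,\|J(\ell)\|\}.
\]
\end{lemma}

\begin{proof}
Otherwise there are $\ell_n\to\infty$, $v_n\in\KKK$ and orthogonal Jacobi fields $J_n$ along $\gamma_{v_n}$ with $\|J_n(0)\|=1$ and $\|J_n(\pm\ell_n)\|<2$. Then $\|J_n\|<2$ on $[-\ell_n,\ell_n]$. Pass to a subsequence along which $(v_n,J_n(0),J_n(1))$ converges. Since there are no conjugate points, a Jacobi field is determined continuously by these data. The limit is a non-zero orthogonal Jacobi field $J$ along some $\gamma_v$ with $v\in\KKK$, and $\|J\|\leq 2$ on $\RR$. The bounded convex function $\|J\|^2$ is constant, so $J'=0$ by \eqref{convex}. This contradicts $v\in\Reg$.
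\end{proof}

\begin{lemma}\label{shadow}
Let $x\in\Reg(\eta)$ have period $\ell\geq\ell_0$, and let $R=n\ell$ for an integer $n\geq2$. If $d(g_sz,g_sx)\leq\eps$ for all $s\in[0,R]$, then there is $a\in[-\eps,\eps]$ such that
\[
d(g_{s+a}z,g_sx)\leq8\eps\,2^{-\min\{s,R-s\}/\ell}\qquad\text{for all }s\in[0,R].
\]
\end{lemma}

\begin{proof}
Lift $\gamma_x$ and $\gamma_z$ to geodesics $c_0$ and $c_1$ in $\widetilde M$ which are $\eps$-close on $[0,R+1]$. Let $A,B\colon[0,1]\to\widetilde M$ be the geodesic paths from $c_0(0)$ to $c_1(0)$ and from $c_0(R)$ to $c_1(R)$. Both have speed at most $\eps$. Let $c_r$ be the unit speed geodesic which starts at $A(r)$ and heads towards $B(r)$. We shift time so as to make this variation orthogonal, setting
\[
a(r)=-\int_0^r\langle A'(u),\dot c_u(0)\rangle\,du,\qquad
\gamma_r(s)=c_r(s+a(r)),\qquad J_r=\partial_r\gamma_r .
\]
Note that $|a(r)|\leq\eps$. The geodesic $\gamma_r$ passes $A(r)$ at time $-a(r)\leq\eps$, and there $J_r=A'(r)+a'(r)\dot c_r(0)$ is the normal component of $A'(r)$. Since $\partial_s\langle J_r,\dot\gamma_r\rangle=\frac12\partial_r\|\dot\gamma_r\|^2=0$, the Jacobi field $J_r$ is orthogonal. The geodesic passes $B(r)$ at a time $b(r)\geq R-3\eps$, and differentiating $\gamma_r(b(r))=B(r)$ shows that $J_r(b(r))$ is the normal component of $B'(r)$. By convexity,
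\begin{equation}\label{apriori}
\|J_r\|\leq\eps\quad\text{on }[\eps,R-3\eps]\supset[\ell,R-\ell+1].
\end{equation}
Integrating in $r$, we see that $\gamma_r$ is $\eps$-close to $c_0$ on this interval. Hence, for $1\leq j\leq n-1$, the vector $\dot\gamma_r(j\ell)$ projects to within $\eps$ of $g_{j\ell}x=x$, and so into $\KKK$.

Let $I_j=[j\ell,R-j\ell]$ for $1\leq j\leq n/2$. We claim that $\|J_r\|\leq2^{1-j}\eps$ on $I_j$. For $j=1$, this follows from \eqref{apriori}. Given the bound on $I_j$, Lemma \ref{half} gives half of it at the endpoints of $I_{j+1}$, and convexity extends this to $I_{j+1}$. This proves the claim. Integrating in $r$ again, and putting $a=a(1)$, we obtain
\[
d_{\widetilde M}(c_1(u+a),c_0(u))\leq4\eps\,2^{-\min\{u,R-u\}/\ell}
\]
for $u\in I_1$. This also holds on the rest of $[0,R+1]$, where the left side is at most $2\eps$ and the right side is at least $2\eps$. Taking the maximum over $u\in[s,s+1]$ costs a factor of at most $2$.
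\end{proof}

\section{Construction of measures}\label{construction}

\begin{hypothesis}\label{hyp}
The sequences $\delta_l,T_l>0$ and $k_l,C_l\in\NN$ satisfy:
\begin{enumerate}
\item $\delta_l\to0$ and $T_l,k_l,C_l\to\infty$;
\item $T_l>T_{\delta_l}$ and $\log\beta(\delta_l)=o(T_l)$.
\end{enumerate}
\end{hypothesis}

This is implied by \cite[Hypothesis 3.1]{TW}, where $\beta(\delta)$ is of order $e^{-hT_\delta}$ and $T_l/T_{\delta_l}\to\infty$. From now on $l$ is large, and in proofs we often drop it from the notation.

Form $E_l$ by choosing a vector in $\Reg(\eta)$ on each $\eta$-regular orbit in $\Per_R(T_l-\delta_l,T_l]$. Let $\ell(x)$ be the period of $x\in E_l$, and set
\[
t_p=(p-1)(C_lT_l+\tau),\qquad S_l=k_l(C_lT_l+\tau).
\]
By Theorem \ref{spec}, for each $\ul x=(x_1,\dots,x_{k_l})\in E_l^{k_l}$ we can choose $\pi_l(\ul x)\in T^1M$ with
\begin{equation}\label{track}
d(g_{t_p+s}\pi_l(\ul x),g_sx_p)<\eps\qquad\text{for }1\leq p\leq k_l,\ \ 0\leq s\leq C_l\ell(x_p).
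\end{equation}
We say that the choice has a \emph{lead-in} if, for $p=1$, this inequality holds for all $|s|\leq C_l\ell(x_1)$. Theorem \ref{spec} provides such a choice: let the first segment be twice as long and start at time $-C_l\ell(x_1)$. Unless we say otherwise, $\pi_l$ is any map satisfying \eqref{track}. Define
\[
\nu_l=\frac1{\#E_l^{k_l}}\sum_{\ul x\in E_l^{k_l}}\mu_{\pi_l(\ul x),T_l}.
\]

\begin{lemma}\label{conv}
The measures $\nu_l$ converge to $\mukbm$.
\end{lemma}

\begin{proof}
If $v$ lies on an orbit in $\Per_R(T-\delta,T]$ which is not $\eta$-regular, then $\int_0^T\lambda(g_sv)\,ds\leq\eta T+\delta\max\lambda<2\eta T$. So (a)--(c) give
\[
\#E\geq\beta(\delta)e^{hT}/T-e^{h'T}=e^{hT-o(T)}.
\]
For $w\in E^{k-1}$, the set $Z_w=\{\pi(x,w):x\in E\}$ has $\#E$ elements and is $(T,2\eps)$-separated, by (a) and \eqref{track}. By Theorem \ref{equi}, the measures $\frac1{\#E}\sum_{v\in Z_w}\mu_{v,T}$ converge to $\mukbm$ along every sequence $w=w_l$. Their integrals against a given continuous function therefore converge uniformly in $w$. Their average over $w$ is $\nu_l$.
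\end{proof}

\subsection{Variance}
Let $m_l$ be the uniform measure on $E_l$. For a H\"older continuous $f$, the quantities which appear in the theorem of \cite{TW} are
\begin{gather*}
Q_l=\lfloor C_l(T_l-\delta_l)/T_l\rfloor-1,\qquad F^l_p(v)=F(g_{t_p}v,Q_lT_l),\\
\sigma_l^2=\sigma^2_{m_l}(F(\cdot,T_l)),\qquad s_l^2=\sum_{p=1}^{k_l}\sigma^2_{\nu_l}(F^l_p).
\end{gather*}

\subsection{The basic estimate}
Suppose that $|f(v)-f(w)|\leq Hd(v,w)^\alpha$, where $0<\alpha\leq1$. Implied constants below depend only on $f$, $\eps$ and $\tau$.

\begin{lemma}\label{basic}
For all $\ul x\in E_l^{k_l}$, $1\le p\le k_l$, $u\in[0,T_l]$ and $t\in[Q_lT_l,C_lT_l+\tau]$,
\[
F(g_{t_p+u}\pi_l(\ul x),t)=C_lF(x_p,T_l)+O(T_l+C_l\delta_l).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{shadow} with $x=x_p$, $\ell=\ell(x)$, $n=C$ and $z=g_{t_p}\pi(\ul x)$. It gives
\[
|F(g_az,C\ell)-CF(x,\ell)|\leq2H(8\eps)^\alpha\int_0^\infty2^{-\alpha s/\ell}\,ds=O(T).
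\]
Since $QT\geq CT-C\delta-2T$, corresponding endpoints of $[a,a+C\ell]$ and $[u,u+t]$ differ by $O(T+C\delta)$. Hence $F(g_uz,t)=F(g_az,C\ell)+O(T+C\delta)$. Finally, $F(x,\ell)=F(x,T)+O(\delta)$.
\end{proof}

\section{Main Theorem}\label{s.main}

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}. Let $f$ be H\"older continuous, with $\sigma_l>0$ for large $l$ and
\begin{equation}\label{theta}
\theta_l:=\frac{\sqrt{k_l}}{\sigma_l}\Big(\delta_l+\frac{T_l}{C_l}\Big)\longrightarrow0 .
\end{equation}
Then $s_l$ and $\sigma_{\nu_l}(F(\cdot,S_l))$ are both asymptotic to $b_l:=C_l\sigma_l\sqrt{k_l}$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $s_l^{-2}\sum_{p=1}^{k_l}L_{\nu_l}(F^l_p,\rho s_l)\to0$ for every $\rho>0$;
\item[(ii)] $\sigma_l^{-2}L_{m_l}(F(\cdot,T_l),\rho\sigma_l\sqrt{k_l})\to0$ for every $\rho>0$;
\item[(iii)] for every $y\in\RR$,
\[
\lim_{l\to\infty}\nu_l\left\{v:\frac{F(v,S_l)-\int F(\cdot,S_l)\,d\nu_l}{s_l}\leq y\right\}=N(y).
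\]
\end{enumerate}
If the maps $\pi_l$ have a lead-in, then also $\int F(\cdot,S_l)\,d\nu_l=S_l\int f\,d\nu_l+o(b_l)$.
\end{theorem}

Theorem 4.1 of \cite{TW} is the equivalence of (i) and (iii) when $\liminf\sigma_l>0$, $k_l\delta_l^2\to0$ and $\sqrt{k_l}\,T_l/C_l\to0$. These assumptions imply \eqref{theta}.

\begin{proof}
Choose $(\ul x,u)$ uniformly from $E^k\times[0,T]$. Then $V=g_u\pi(\ul x)$ has law $\nu$, and the variables $X_p=F(x_p,T)$ are independent and identically distributed, with variance $\sigma^2$. Put
\[
\xi_p=\frac{C(X_p-\EE X_p)}{b},\quad
\zeta_p=\frac{F_p(V)-\EE F_p(V)}{b},\quad
W=\frac{F(V,S)-\EE F(V,S)}{b}.
\]
We have $T+C\delta=\theta b/k$ and $F(V,S)=\sum_pF(g_{t_p}V,CT+\tau)$. So Lemma \ref{basic}, with $t=QT$ and with $t=CT+\tau$, gives the uniform bounds
\begin{equation}\label{couple}
\zeta_p=\xi_p+O(\theta/k),\qquad W=\sum_p\xi_p+O(\theta).
\end{equation}

\emph{Variances.} By definition, $\|\xi\|_2=1$ and $\|\zeta\|_2=s_l/b$. The first bound in \eqref{couple} gives $\|\zeta-\xi\|_2\to0$, so $s_l/b\to1$. Since $\sum_p\xi_p$ has $L^2$ norm $1$, the second bound gives $\sigma_\nu(F(\cdot,S))/b=\|W\|_2\to1$.

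\emph{Equivalence of} (ii) \emph{and} (iii). Statement (iii) says that $(b/s_l)W$ is asymptotically standard normal. By \eqref{couple} and $s_l/b\to1$, this holds exactly when $\sum_p\xi_p$ is asymptotically standard normal. The expression in (ii) is $\Lambda(\xi,\rho)$, so Theorem \ref{LF} applies.

\emph{Equivalence of} (i) \emph{and} (ii). The expression in (i) is $\Lambda(\zeta',\rho)$, where $\zeta'=(b/s_l)\zeta$, and $\|\zeta'-\xi\|_2\to0$. For real $x$ and $y$, one of $|x|$ and $|y-x|$ is at least $|y|/2$, so
\[
y^2\one_{|y|>2\rho}\leq4x^2\one_{|x|>\rho}+4(y-x)^2 .
\]
Thus $\Lambda(\zeta',2\rho)\leq4\Lambda(\xi,\rho)+4\|\zeta'-\xi\|_2^2$, and likewise with $\xi$ and $\zeta'$ exchanged.

\emph{Centering.} Suppose that there is a lead-in. Write $z=\pi(\ul x)$ and $\ell=\ell(x_1)$. Lemma \ref{shadow}, applied to $g_{-C\ell}z$ with $n=2C$, gives $a\in[-\eps,\eps]$ such that $d(g_{s+a}z,g_sx_1)\leq32\eps\,2^{-C}$ for $|s|\leq2\ell$. Hence
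\[
F(z,T)=F(g_{-a}x_1,T)+O(T2^{-\alpha C})=X_1+O(\delta+T/C),
\]
because the integral over a full period does not depend on the starting point. Taking expectations gives $T\int f\,d\nu=\EE X_1+O(\delta+T/C)$. Since $S=kCT+k\tau$, it follows that $S\int f\,d\nu=kC\,\EE X_1+O(\theta b)$. By Lemma \ref{basic}, $\EE F(V,S)$ satisfies the same estimate.
\end{proof}

\section{Verifying the Lindeberg condition}\label{verify}

As in \cite[\S5]{TW}, we take $k_l$ so large that the set over which the Lindeberg function integrates is empty.

\begin{proof}[Proof of Theorem \ref{intro}]
Lemma \ref{conv} gives $\nu_l\to\mukbm$. By \eqref{dynvar}, the numbers $\kappa_l=\sqrt{\delta_lT_l}/\sigma_l$ tend to $0$. For large $l$, we have $T/\delta\leq k\leq2T/\delta$ and $T/C\leq\delta$. Therefore $\theta\leq2\sqrt2\,\kappa$, and Theorem \ref{main} applies. Moreover,
\[
\Big|F(\cdot,T)-\int F(\cdot,T)\,dm\Big|\leq2\|f\|_\infty T\leq2\|f\|_\infty\,\kappa\,\sigma\sqrt k .
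\]
So for each $\rho>0$, the expression in (ii) vanishes for large $l$, and (iii) follows. By the other assertions of Theorem \ref{main}, we may replace $s_l$ in (iii) by $\sigma_{\nu_l}(F(\cdot,S_l))$ and, given a lead-in, replace the mean by $S_l\int f\,d\nu_l$.
\end{proof}

\begin{remark}\label{need}
The parameters in \cite[Theorem 5.2]{TW} satisfy $\theta_l\to0$ and $k_l/\sigma_l^2=1/\delta_l\to\infty$. With such parameters, \eqref{introclt} need not hold for every map satisfying \eqref{track}. To see this, let $M$ be a hyperbolic surface and let $f$ satisfy \eqref{dynvar}. Take $\pi_l$ satisfying \eqref{track} at scale $\eps/2$, and let $\psi$ be the stable horocycle flow at a small fixed positive time. Any value $z$ of $\pi_l$ can be replaced by $\psi z$ without violating \eqref{track}. This changes $F(z,T_l)$ by $\phi(z)+o(1)$, uniformly in $z$, where
\[
\phi(z)=\int_0^\infty\big(f(g_s\psi z)-f(g_sz)\big)\,ds .
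\]
Adding to $f$ the flow derivative of a smooth function $w$ changes $\sigma_l$ by $O(\delta_l)$ and adds $w-w\circ\psi$ to $\phi$. Since $\psi$ has no fixed point, we can arrange that $\EE|\phi\circ\pi_l|\not\to0$ by taking $w$ to be either $0$ or a suitable coordinate of a Euclidean embedding of $T^1M$.

Now form two sequences of measures, one by making the replacement where $\phi>0$, and the other by making it where $\phi<0$. Along a subsequence, their centerings $S_l\int f\,d\nu_l$ differ by at least a constant times $k_lC_l$, and $k_lC_l/b_l=\sqrt{k_l}/\sigma_l\to\infty$. On the other hand, their variables $F(V,S_l)$ differ by $o(b_l)$, by Lemma \ref{basic}, and both have standard deviation asymptotic to $b_l$. So \eqref{introclt} fails for at least one of the two sequences.
\end{remark}

\section{Extensions}\label{ext}

Arrays of observables and weighted measures are considered in \cite[\S6]{TW}. The proof above accommodates both.

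\subsection{Dynamical arrays}
The implied constants in Lemma \ref{basic} and in the proof of Theorem \ref{main} are at most $\|f\|_\infty+H/\alpha$ times a number which depends only on $\eps$ and $\tau$. Theorem \ref{main} therefore holds for observables $f_l$ with H\"older constants $H_l$ and exponents $\alpha_l$, if \eqref{theta} is replaced by $(\|f_l\|_\infty+H_l/\alpha_l)\theta_l\to0$.

\subsection{Weighted measures}
Lemma \ref{basic} is a pointwise estimate. So Theorem \ref{main} holds for any probability measures $m_l$ on $E_l$, provided that $\ul x$ is drawn from the product measure $m_l^{k_l}$ in the definition of $\nu_l$. This includes the weights used in \cite{TW} to approximate equilibrium states. We do not address the weak$^*$ limit in that case.

\end{document}
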